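# The Covariant Superstring with Unconstrained Ghosts in Curved Superspace, and an Obstruction for Supermembranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grassi, Policastro and van Nieuwenhuizen used the Noether method to obtain a BRST-invariant superstring action with unconstrained ghosts in flat superspace. We extend their construction, with no additional fields, to curved superspace and arbitrary worldsheet metric. The action is explicit and the BRST charges are nilpotent off shell. The construction exists if and only if the background obeys the constraints of κ-symmetry. We compute its massless cohomology at all ghost numbers. We then prove that for super $p$-branes with $p\ge2$ no finite set of graded ghosts completes the Noether procedure. In particular, no finite set of quadratic constraints closes the pure spinor supermembrane.

## 1. Introduction and Summary

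In [1], Grassi, Policastro and van Nieuwenhuizen derived the covariant superstring of [2,3] from the classical Green-Schwarz action. In this model the pure spinor of Berkovits [4] is replaced by an unconstrained spinor $\lambda^\alpha$. The Noether method then produces further ghosts $\xi^m$ and $\chi_\alpha$, and a pair $b,c_z$ whose antighost has BRST variation $1$. Physical states are selected by giving $\lambda,\xi,\chi,c_z$ the grades $1,2,3,4$. Both the target space and the worldsheet metric were flat. The later WZNW formulation [5] and the chirally split type II formulation [6] also concern flat superspace.

With pure spinors, the coupling to curved backgrounds is well understood [7-10]. We know of no corresponding result for unconstrained ghosts. For the supermembrane, even the pure spinor formulation is incomplete. The action of [11] needs secondary constraints on $\lambda$, and their full set has not been determined [12,13].

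In this article we determine when the Noether method succeeds. A field with variation $1$ can cancel any nilpotent variation, so the question is empty unless the use of $b$ is restricted. We require that $b$ appear only together with ghosts of total grade at least four, and that all other terms have non-negative grade. On massless vertex operators this is precisely the condition of [1]. We call an invariant action of this kind a *completion*. Our results are the following.

*i)* The superstring in a curved $N=1$ or type II superspace has a completion if and only if the background obeys the constraints (2.7). With the flat-space normalization of the ghosts, these are equivalent to κ-symmetry, and they imply the generalized supergravity equations of [14]. The completion is given in (2.18), and it holds for any worldsheet metric.

*ii)* In every such background, the massless cohomology equals that of the pure spinor complex truncated after third order in each pure spinor. It therefore agrees with the pure spinor cohomology at ghost numbers $0$, $1$ and $2$.

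*iii)* The stronger requirement that every term of the action and of the charge have non-negative grade holds in flat space, but cannot be met in a gravitational wave. The weaker requirement above is thus needed.

*iv)* For super $p$-branes with $p\ge2$ there is no completion with finitely many ghosts, even in flat space.

Our treatment is classical. It does not address the central charge, so the origin of the $\eta,\omega$ system of [2], left open in [1], remains open. We make no claim about the massive cohomology, and we omit the heterotic gauge fields.

We use Siegel's current algebra [15] in the geometric form of [16]. Constraints of the type (2.7) are familiar from double field theory in superspace [17], and the pure spinor string was studied in a similar language in [10].

## 2. The Noether Procedure in a Curved Background

We work in phase space, as in the last section of [1]. The background consists of a supervielbein $(E^m,E^\alpha,E^{\hat\alpha})$, a three-form $H=dB$ and a bispinor $\mathcal P^{\alpha\hat\beta}$, on a region of superspace with coordinates $Z^M$. No constraints are assumed yet. For $N=1$, one omits the hatted spinors and all right-moving ghosts. We write signs as if all indices were bosonic and all ghosts anticommuting. The usual sign rule restores the fermionic indices.

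Let $P_M$ be the canonical momentum minus its Wess-Zumino part, and let $\partial=\partial_\sigma$. A vector $X$ and a one-form $\zeta$ define the current $J(X+\zeta)=X^MP_M+\zeta_M\partial Z^M$. The natural pairing is $\langle X+\zeta,X'+\zeta'\rangle=\zeta(X')+\zeta'(X)$. We introduce a left frame $e_i$ and a right frame $e_{\bar i}$:

$$
\begin{aligned}
e_i&=\Big(E_\alpha,\ \tfrac1{\sqrt2}(E_m+\eta_{mn}E^n),\ E^\alpha+\mathcal P^{\alpha\hat\beta}E_{\hat\beta}\Big),\\
e_{\bar i}&=\Big(E_{\hat\alpha},\ \tfrac1{\sqrt2}(E_m-\eta_{mn}E^n),\ E^{\hat\alpha}-\mathcal P^{\beta\hat\alpha}E_\beta\Big).
\end{aligned}\tag{2.1}
$$

The three entries have degree $|i|=1,2,3$. Capital indices run over both frames and are raised with the constant matrix $\eta_{AB}=\langle e_A,e_B\rangle$. The two frames are orthogonal, and $\eta_{ij}$ vanishes unless $|i|+|j|=4$. In flat space the currents $J_i=J(e_i)$ are $d_\alpha,\Pi_m,\partial\theta^\alpha$, up to normalization.

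Let $D_A$ be the vector part of $e_A$. For test functions $u^A(\sigma)$ and a superfield $g(Z)$, the Poisson brackets are [15,16]

$$
\Big\{\oint u^AJ_A,\,g\Big\}=u^AD_Ag,\qquad
\Big\{\oint u^AJ_A,\,J_B\Big\}=\partial u_B+F_{AB}{}^Cu^AJ_C,\qquad
\partial g=J^AD_Ag.\tag{2.2}
$$

Here $F_{ABC}=\langle[e_A,e_B],e_C\rangle$ is computed with the $H$-twisted Dorfman bracket. It is totally antisymmetric and satisfies

$$
D_AF_{BCD}-D_BF_{ACD}+D_CF_{ABD}-D_DF_{ABC}
=F_{AB}{}^EF_{ECD}-F_{AC}{}^EF_{EBD}+F_{AD}{}^EF_{EBC}.\tag{2.3}
$$

With the Hamiltonian density $\frac12J^iJ_i-\frac12J^{\bar i}J_{\bar i}$, elimination of $P_m$ gives

$$
\mathcal L=\mathcal L_{GS}+d_\alpha(E_\tau-E_\sigma)^\alpha+\hat d_{\hat\alpha}(E_\tau+E_\sigma)^{\hat\alpha}-2\mathcal P^{\alpha\hat\beta}d_\alpha\hat d_{\hat\beta},\tag{2.4}
$$

where $\mathcal L_{GS}$ is in conformal gauge. This is the curved version of the starting point of [1].

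We collect the ghosts and antighosts of [1] as

$$
\Lambda^i=(\lambda^\alpha,\xi^m,\chi_\alpha),\qquad W_i=(w_\alpha,\beta_m,\kappa^\alpha),\qquad
\{W_i,\Lambda^j\}=\delta_i^j\,\delta(\sigma-\sigma'),\quad \{c_z,b\}=\delta(\sigma-\sigma').\tag{2.5}
$$

The left grades of $\Lambda^i,W_i,c_z,b$ are $|i|,-|i|,4,-4$. The right-moving ghosts carry hats and a separate right grade. The fields $Z,\Lambda,b$ have weight zero, while $J,W,c_z$ and $\partial$ have weight one. The *mirror* of a formula is obtained by exchanging left and right.

A completion consists of two charges $Q,\hat Q$ of ghost number one, with densities of weight one, and two densities $\mathcal T_\pm$ of ghost number zero and weight two. They must satisfy three conditions.

**(C1)** Up to terms containing antighosts, $Q=\oint(c_z+\Lambda^iJ_i)$ and $\mathcal T_+=\frac12J^iJ_i$. The mirror statements hold for $\hat Q$ and $\mathcal T_-$.

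**(C2)** The brackets of $Q$ and $\hat Q$ with themselves, with each other and with $\mathcal T_\pm(\sigma)$ vanish.

**(C3)** A term without $b$ or $\hat b$ has non-negative left and right grade. A term with $b$ or $\hat b$ contains ghosts whose total left grade, or total right grade, is at least four.

By (C2), the action

$$
S=\int d\tau d\sigma\Big(P_M\dot Z^M+\mathcal L_{WZ}+\dot\Lambda^iW_i+\dot{\hat\Lambda}{}^{\bar i}\hat W_{\bar i}+\dot b\,c_z+\dot{\hat b}\,\hat c_{\bar z}-e^+\mathcal T_++e^-\mathcal T_-\Big)\tag{2.6}
$$

is invariant for arbitrary $e^\pm(\tau,\sigma)$, and the transformations are nilpotent off shell. Our main claim is this: *a completion exists if and only if*

$$
F_{\alpha\beta\gamma}=0,\qquad F_{ij\bar k}=0\ \text{ for }\ |i|+|j|\le3,\tag{2.7}
$$

*together with the mirror conditions.* In this section we assume (2.7) and construct the completion. The converse is proved in section 3.

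Let $\mathcal I_L$ be the ideal generated by monomials of grade at least four in $\Lambda$ and its derivatives. Let $\mathcal I_R$ be its mirror, and put $\mathcal I=\mathcal I_L+\mathcal I_R$. We first carry out the Noether procedure modulo $\mathcal I$, and afterwards use $b$ and $\hat b$ to remove the remainder.

The variation of the right-moving currents under $\oint\Lambda^iJ_i$ contains left-moving currents. To cancel these we define

$$
N_{\bar i}=-F_{\bar ijk}\Lambda^jW^k,\qquad \hat N_i=-F_{i\bar j\bar k}\hat\Lambda^{\bar j}\hat W^{\bar k},\qquad
\mathcal J_{\bar i}=J_{\bar i}+N_{\bar i},\qquad \mathcal J_i=J_i+\hat N_i.\tag{2.8}
$$

The preliminary BRST density and transformation are

$$
q=\Lambda^i\mathcal J_i+f^kW_k,\qquad f^k=-\tfrac12F_{ij}{}^k\Lambda^i\Lambda^j,\qquad s=\Big\{\oint q,\ \cdot\ \Big\},\tag{2.9}
$$

with mirrors $\hat q$ and $\hat s$. At the next order one meets the curvature

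$$
R_{ij\bar k\bar l}=D_iF_{j\bar k\bar l}-D_jF_{i\bar k\bar l}-F_{ij}{}^hF_{h\bar k\bar l}+F_{i\bar k}{}^{\bar h}F_{\bar hj\bar l}-F_{j\bar k}{}^{\bar h}F_{\bar hi\bar l}.\tag{2.10}
$$

It arises in the combination

$$
\hat R_{ij}\equiv D_i\hat N_j-D_j\hat N_i+\{\hat N_i,\hat N_j\}-F_{ij}{}^k\hat N_k=-R_{ij\bar k\bar l}\hat\Lambda^{\bar k}\hat W^{\bar l},
$$

where the bracket is the pointwise bracket of the ghosts. The $(i,j,\bar k,\bar l)$ component of (2.3) says that $R$ is minus its own mirror:

$$
-R_{ij\bar k\bar l}=D_{\bar k}F_{\bar lij}-D_{\bar l}F_{\bar kij}-F_{\bar k\bar l}{}^{\bar h}F_{\bar hij}+F_{\bar ki}{}^hF_{h\bar lj}-F_{\bar li}{}^hF_{h\bar kj}.\tag{2.11}
$$

By (2.7), $F_{\bar ki}{}^h$ vanishes unless $|h|\le|i|$. Every term of (2.11) therefore vanishes when $|i|+|j|\le3$. By the mirror argument, $R$ also vanishes when $|\bar k|+|\bar l|\le3$.

We can now write the preliminary stress tensors:

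$$
\begin{aligned}
T_+&=\tfrac12J^iJ_i+\partial\Lambda^iW_i-U,\qquad T_-=\tfrac12J^{\bar i}J_{\bar i}+\partial\hat\Lambda^{\bar i}\hat W_{\bar i}+U,\\
U&=J^{\bar i}N_{\bar i}+\tfrac12N^{\bar i}N_{\bar i}-J^i\hat N_i-\tfrac12\hat N^i\hat N_i+K,\qquad
K=R_{ij\bar k\bar l}\Lambda^iW^j\hat\Lambda^{\bar k}\hat W^{\bar l}.
\end{aligned}\tag{2.12}
$$

They are mirrors of each other, and their sum generates reparametrizations of $\sigma$. Since $W^j$ has grade $|j|-4$, the vanishing properties of $F$ and $R$ imply that $q,\hat q,T_\pm$ have non-negative left and right grade. Brackets with them therefore preserve $\mathcal I_L$ and $\mathcal I_R$.

From (2.2) and (2.9) we obtain

$$
\begin{aligned}
s\mathcal J_i&=\partial\Lambda_i+\Lambda^j\big(F_{ji}{}^k\mathcal J_k+F_{ji}{}^{\bar k}J_{\bar k}+\hat R_{ji}\big)-(D_if^k)W_k,\\
s\mathcal J_{\bar h}&=\Lambda^j\big(F_{j\bar h}{}^{\bar k}\mathcal J_{\bar k}+F_{\bar hj}{}^k\hat N_k-D_{\bar h}\hat N_j\big)+\Phi_{\bar hk}W^k,
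\end{aligned}\tag{2.13}
$$

where

$$
\begin{aligned}
\Phi_{\bar hk}&=\Lambda^i\Lambda^j\Big(\tfrac12D_{\bar h}F_{ijk}-D_iF_{\bar hjk}-F_{\bar hi}{}^EF_{Ejk}+\tfrac12F_{ij}{}^lF_{\bar hlk}\Big)\\
&=\tfrac12\Lambda^i\Lambda^j\big(D_kF_{\bar hij}+F_{\bar hk}{}^{\bar l}F_{\bar lij}\big).
\end{aligned}
$$

The second form follows from the $(\bar h,i,j,k)$ component of (2.3). It shows that $\Phi\in\mathcal I_L$.

Consider next $sq$. The terms containing $\mathcal J_k$ cancel, and the ghost terms add up to $2(sf^k)W_k$. The purely left component of (2.3) gives

$$
2sf_l=-\Big(\tfrac13D_lF_{ijk}+F_{ij}{}^{\bar h}F_{\bar hkl}\Big)\Lambda^i\Lambda^j\Lambda^k .
$$

Hence

$$
sq=-\Lambda^i\partial\Lambda_i+\Lambda^i\Lambda^j\big(F_{ij}{}^{\bar k}\mathcal J_{\bar k}+\hat R_{ij}\big)-\tfrac13(D_lF_{ijk})\Lambda^i\Lambda^j\Lambda^kW^l\ \in\ \mathcal I_L.\tag{2.14}
$$

In $s\hat q$ the currents cancel by (2.13), and the term with $W$ can be read off from the same equation. The term with $\hat W$ is its mirror, because $s\hat q=\hat sq$. Thus

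$$
s\hat q=-\hat\Lambda^{\bar h}\Phi_{\bar hk}W^k-\Lambda^h\hat\Phi_{h\bar k}\hat W^{\bar k}\ \in\ \mathcal I.\tag{2.15}
$$

Finally we vary $T_-$, which is the sum of the four expressions on the left below. At $W=0$,

$$
\begin{aligned}
s\big(\tfrac12\mathcal J^{\bar i}\mathcal J_{\bar i}\big)&=J^{\bar i}\Lambda^j\big(F_{\bar ijk}\hat N^k-D_{\bar i}\hat N_j\big),\\
s\big(\partial\hat\Lambda^{\bar i}\hat W_{\bar i}\big)&=\partial\Lambda^j\hat N_j+\Lambda^jJ^AD_A\hat N_j,\\
s\big(\tfrac12J^iJ_i-\tfrac12\mathcal J^i\mathcal J_i\big)&=-\partial\Lambda^j\hat N_j-\Lambda^j\big(F_{jk\bar i}\hat N^kJ^{\bar i}+J^iD_i\hat N_j+\hat R_{ji}\mathcal J^i\big),\\
sK&=\Lambda^j\hat R_{ji}\mathcal J^i.
\end{aligned}\tag{2.16}
$$

These add up to zero. By (2.13), the terms with $W$ have the form

$$
sT_-=\big(\mathcal J^{\bar h}\Phi_{\bar hk}+\Psi_k\big)W^k,\tag{2.17}
$$

where $\Psi_k$ depends only on $Z,\Lambda,\hat\Lambda,\hat W$.

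We do not need to compute $\Psi_k$. By the Jacobi identity and (2.14), $s^2T_-=\frac12\{\oint sq,T_-\}$ lies in $\mathcal I_L$. At $W=0$ it equals $(J^{\bar h}\Phi_{\bar hk}+\Psi_k)\mathcal J^k$. The coefficient of $J^k$ then gives $\Psi_k\in\mathcal I_L$, and so $sT_-\in\mathcal I_L$.

These results are local in $\sigma$. If $\oint q$ is replaced by $\oint uq$, equations (2.14), (2.15) and (2.17) are simply multiplied by $u$. Indeed, the term with $\partial u$ in (2.14) is proportional to $\Lambda^i\Lambda_i=0$. There is no such term in (2.15), and the two such terms in (2.16) cancel.

We now bring in $b$ and $\hat b$. Define a canonical transformation $\mathsf g=\exp\{X,\,\cdot\,\}$ and set

$$
\begin{gathered}
X=-\oint\big(b\,q+\hat b\,\hat q\big),\qquad
Q=\mathsf g\oint c_z,\qquad \hat Q=\mathsf g\oint\hat c_{\bar z},\\
\mathcal T_+=\mathsf g\big(T_++\partial b\,c_z\big),\qquad
\mathcal T_-=\mathsf g\big(T_-+\partial\hat b\,\hat c_{\bar z}\big).
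\end{gathered}\tag{2.18}
$$

Each bracket with $X$ adds a factor of $b$ or $\hat b$, or removes a factor of $c_z$ or $\hat c_{\bar z}$. A density of weight at most two has at most four factors of the anticommuting fields $b,\hat b$ and their derivatives. The series therefore stop after four brackets.

Condition (C2) holds before the transformation, and hence after it. To check (C1) and (C3), note that each term of $X$ commutes with the full reparametrization generator. Using this and the locality just established, we find

$$
\begin{aligned}
Q&=\oint\Big(c_z+q-\tfrac12b\,sq-\tfrac12\hat b\,s\hat q+\dots\Big),\\
\mathcal T_-&=T_-+\partial\hat b\,\hat c_{\bar z}-b\,sT_-+\hat b\,\hat sT_++\dots,
\end{aligned}\tag{2.19}
$$

together with the mirror formulas. Apart from the kinetic term, the displayed terms with $b$ or $\hat b$ lie in $\mathcal I$. The omitted terms are obtained from them by further brackets with $X$, which preserve $\mathcal I$. This proves that (2.18) is a completion.

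It remains to show that $e^\pm$ describe a worldsheet metric, that is, that $\mathcal T_\pm$ generate two commuting Virasoro algebras. Let $T$ be quadratic in $J,W,\hat W,\partial\Lambda,\partial\hat\Lambda$. Antisymmetry of the bracket gives

$$
\Big\{\oint uT,\oint vT\Big\}=\tfrac12\oint(v\partial u-u\partial v)\,\Vert T\Vert^2 ,
$$

where $\Vert T\Vert^2$ is the square of the gradient of $T$ in the pairing defined by the $\delta'$ terms. For $T_-$,

$$
\Vert T_-\Vert^2=\mathcal J^{\bar i}\mathcal J_{\bar i}+\hat N^i\hat N_i+2\big(\partial\hat\Lambda^{\bar i}\hat W_{\bar i}-J^i\hat N_i-\hat N^i\hat N_i+K\big)=2T_- .
$$

So $T_-$ obeys the Virasoro algebra. It has the same bracket with the reparametrization generator $T_++T_-$ as with itself, so it commutes with $T_+$. Adding the free $b,c$ systems and applying $\mathsf g$ preserves these relations.

In flat space $N$, $\hat N$ and $R$ vanish, and (2.6) is the free action of [1]. The charge agrees with that of [1] after a further canonical transformation. Its generator is a multiple of $\oint b\,\partial b\,\chi\lambda$, which shifts the variation of $c_z$ by a multiple of $\partial(\chi\lambda)$.

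## 3. Supergravity Constraints

Suppose now that a completion exists. Consider the terms of $\{Q,\mathcal T_-\}=0$ that contain a single undifferentiated ghost $\Lambda^j$, no antighost, and two currents.

The variation of $\frac12J^{\bar k}J_{\bar k}$ contributes $\Lambda^jF_{j\bar kl}J^{\bar k}J^l$. By (C1) and (C3), the only other contributions come from terms in $\mathcal T_-$ proportional to $\Lambda^jW_h$ with $|h|\le|j|$. Each of these produces a factor $J_h$. The currents are algebraically independent, and $J^l$ is a current $J_h$ with $|h|=4-|l|$. When $|j|+|l|\le3$, nothing can cancel the first contribution. Hence $F_{jl\bar k}=0$ for $|j|+|l|\le3$.

Next take the terms of $\{Q,Q\}=0$ with two $\lambda$'s and no other ghost or antighost. They are

$$
\oint\big(\lambda^\alpha\lambda^\beta F_{\alpha\beta}{}^AJ_A+2f'^kJ_k\big),\tag{3.1}
$$

where $f'^kW_k$ is the part of $Q$ of type $\lambda\lambda W$. By (C3), only $|k|\le2$ occurs in the second term. The integrand contains no $\lambda\partial\lambda$, so it cannot be a nonzero total derivative, and it must vanish. The coefficient of the current of degree three gives $F_{\alpha\beta\gamma}=0$. Together with the mirror arguments, this proves that (2.7) is necessary.

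Equation (3.1) also fixes the leading variation of $\xi^m$ to be $-\frac12F_{\alpha\beta}{}^m\lambda^\alpha\lambda^\beta$. From now on we require this to be the flat-space rule of [1]. Then $F_{\alpha\beta m}$ is a fixed multiple of $\gamma_{m\alpha\beta}$, and likewise in the right-moving sector.

To interpret (2.7), let $t$ denote the anholonomy of the ordinary frame, so that for example $[E_\alpha,E_\beta]=t_{\alpha\beta}{}^mE_m+\dots$. The frame (2.1) gives

$$
\begin{aligned}
&F_{\alpha\beta\gamma}=H_{\alpha\beta\gamma},&&F_{\alpha\beta\hat\gamma}=H_{\alpha\beta\hat\gamma},\\
&\sqrt2F_{\alpha\beta m}=H_{\alpha\beta m}+t_{\alpha\beta m},&&\sqrt2F_{\alpha\beta\bar m}=H_{\alpha\beta m}-t_{\alpha\beta m},\\
&\sqrt2F_{\alpha\hat\beta m}=H_{\alpha\hat\beta m}+t_{\alpha\hat\beta m},&&\sqrt2F_{\alpha\hat\beta\bar m}=H_{\alpha\hat\beta m}-t_{\alpha\hat\beta m},\\
&F_{\alpha\beta}{}^{\hat\gamma}=t_{\alpha\beta}{}^{\hat\gamma}-\mathcal P^{\delta\hat\gamma}H_{\alpha\beta\delta},&&2F_{\alpha m\bar n}=H_{\alpha mn}-t_{\alpha mn}-t_{\alpha nm},\\
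&F_{\alpha m}{}^{\hat\beta}=\tfrac1{\sqrt2}t_{\alpha m}{}^{\hat\beta}-\mathcal P^{\gamma\hat\beta}F_{\alpha m\gamma}.
\end{aligned}\tag{3.2}
$$

The Lorentz connection drops out of all these combinations, so $t$ may be replaced by minus the torsion. The first three lines and their mirrors show that (2.7) implies, up to conventions,

$$
H_{\alpha I\,\beta J\,\gamma K}=0,\qquad T_{\alpha I\,\beta J}{}^m=-i\delta_{IJ}\gamma^m_{\alpha\beta},\qquad H_{m\,\alpha I\,\beta J}=-i\sigma^3_{IJ}\gamma_{m\alpha\beta},\tag{3.3}
$$

where $I,J,K$ label the two spinors. Tseytlin and Wulff [14] showed that these are the constraints of κ-symmetry, and that they imply the generalized supergravity equations. They treat $N=1$ and type IIB explicitly; type IIA is analogous.

Conversely, assume (3.3). According to equations (3.13), (3.14) and (3.20) of [14], the connection and the fermionic frame can be chosen so that

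$$
T_{\alpha m}{}^n=H_{\alpha mn}=T_{\alpha\beta}{}^{\hat\gamma}=0,\qquad T_{m\alpha}{}^{\hat\beta}=\tfrac18(\gamma_m\mathcal S)_\alpha{}^{\hat\beta},\tag{3.4}
$$

together with the mirror equations. Here $\mathcal S$ is the Ramond-Ramond bispinor. We choose $\mathcal P$ proportional to $\mathcal S$ so that $F_{\alpha m}{}^{\hat\beta}=0$. By (3.2), all of (2.7) and its mirror then hold, with the possible exception of $F_{\hat\alpha\bar n}{}^\beta=0$.

This last condition is automatic. The unhatted constraints and (2.11) give $R_{\alpha m\hat\alpha\bar n}=0$. In the form (2.10) of the same component, the constraints already established remove all terms but one. That term is proportional to $\gamma_{m\alpha\beta}F_{\hat\alpha\bar n}{}^\beta$, which must therefore vanish. This proves result *i)*.

## 4. The Massless Cohomology

Massless vertex operators are the local functions of weight zero that satisfy (C3). Let $\mathcal O$ be the space of superfields polynomial in $\Lambda$ and $\hat\Lambda$, and put $\mathcal I_0=\mathcal I\cap\mathcal O$. The space of vertex operators is then

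$$
\mathcal V=\mathcal O\oplus b\,\mathcal I_0\oplus\hat b\,\mathcal I_0\oplus b\hat b\,\mathcal I_0.\tag{4.1}
$$

With one sector, this is the non-negatively graded space used for the superparticle in [1].

The charge $Q+\hat Q$ sends $b$ and $\hat b$ to $1$. On $Z,\Lambda,\hat\Lambda$ it acts as $s+\hat s$, up to terms in $\mathcal I_0[b,\hat b]$. Hence $\mathcal V$ is a complex and $\mathcal I_0[b,\hat b]$ is a subcomplex. Multiplication by $b$ is a contracting homotopy on the latter, so

$$
H(\mathcal V)=H(\mathcal O/\mathcal I_0,\ s+\hat s).\tag{4.2}
$$

Let $\mathcal K\subset\mathcal O$ be the ideal generated by $\xi$, $\chi$, $\lambda\gamma^m\lambda$ and their mirrors. The square of $s+\hat s$ on $Z,\Lambda,\hat\Lambda$ lies in $\mathcal I_0$ and is at most cubic in the ghosts. Each of its terms therefore contains a ghost of grade two or three, and lies in $\mathcal K$.

The variations of $\xi$ and $\chi$ lie in $\mathcal K$ by the grading. Varying $\xi^m$ twice shows that the variation of $\lambda\gamma^m\lambda$ does too. Thus $\mathcal O/\mathcal K$ is a complex, with differential induced by $\lambda^\alpha E_\alpha+\hat\lambda^{\hat\alpha}E_{\hat\alpha}$. It is the pure spinor complex of the background.

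We claim that the projection

$$
\mathcal O/\mathcal I_0\longrightarrow\mathcal O/(\mathcal K+\mathcal I_0)\tag{4.3}
$$

induces an isomorphism in cohomology. Filter both sides by the total grade, which takes finitely many values. The grade-preserving part of the differential vanishes on the right. On the left it has constant coefficients and factorizes into the two sectors. In each sector it is $\xi^m\to\lambda\gamma^m\lambda$ and $\chi\to\xi^m\gamma_m\lambda$. It acts trivially in grades zero and one, and in grades two and three it gives

$$
0\to\mathbf{10}\to\mathbf{136},\qquad 0\to\mathbf{16}\to\mathbf{160}\to\mathbf{816}.\tag{4.4}
$$

The first map in each sequence is injective, being a nonzero map from an irreducible representation. The final cokernels are the pure spinor polynomials of degree two and three, of dimensions $126$ and $672$ [18]. Since $816-672=160-16$, the second sequence is exact in the middle. So (4.3) induces an isomorphism on the cohomology of the associated graded complexes, and the claim follows.

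The right-hand side of (4.3) is the pure spinor complex with all terms of order $\lambda^4$ or $\hat\lambda^4$ removed. This proves result *ii)*. For the flat superparticle, ghost number one reproduces the super-Maxwell multiplet found in [1], and ghost number two gives its antifields. At ghost number three the truncation removes the closure condition. There the cohomology is the whole cokernel of the pure spinor differential, and above ghost number three it vanishes.

## 5. The Grading

In flat space, every term of the charge and of the action has non-negative grade, with $b$ counted as $-4$. We now show that no choice of completion retains this property in a gravitational wave.

Take flat $N=1$ superspace, with currents $j_A$. Deform the frame to first order by

$$
\delta e_{\bar m}=\epsilon_{\bar m}A^ie_i,\qquad \delta e_i=-\epsilon^{\bar m}A_ie_{\bar m},\tag{5.1}
$$

with $\epsilon$ constant and $A_i$ superfields. This preserves the pairing and $F_{ijk}$, and gives

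$$
\delta F_{ij\bar m}=-\epsilon_{\bar m}\mathcal F_{ij},\qquad \mathcal F_{ij}=D_iA_j-D_jA_i-F_{ij}{}^kA_k .
$$

The constraints (2.7) become $\mathcal F_{\alpha\beta}=\mathcal F_{\alpha m}=0$, which are the super-Maxwell equations of [1]. The construction of section 2 uses only (2.2) and (2.3), so each solution has a completion. The perturbation of the metric and two-form is proportional to $A_m\epsilon_n$.

Suppose there were a first-order deformation of the flat model in which every term had non-negative grade. Let $s_0$ be the full flat-space BRST transformation. It annihilates $j_{\bar m}$, and the variation of no field contains $j_{\bar m}$. Write

$$
\delta Q=\oint\big(y+y^{\bar m}j_{\bar m}\big),\qquad \delta\mathcal T_-=j^{\bar m}V_{\bar m}+\dots,
$$

where $y,y_{\bar m},V_{\bar m}$ are free of right-moving currents. The part of $\{Q,\mathcal T_-\}=0$ linear in the undifferentiated $j_{\bar m}$ reads

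$$
s_0V_{\bar m}+\partial'y_{\bar m}-D_{\bar m}y=0,\qquad \partial'=\partial-j^{\bar n}D_{\bar n}.\tag{5.2}
$$

Applying $D_{\bar n}$ and antisymmetrizing removes $y$. For each pair $\bar n,\bar m$ we obtain

$$
s_0V=\partial'\big(\Lambda^iA'_i+b\,G\big),\qquad A'_i=\epsilon_{[\bar m}D_{\bar n]}A_i,\tag{5.3}
$$

for some $G$. Here $A'$ is again a super-Maxwell field.

The operator $V$ has weight one, ghost number zero and non-negative grade. The most general possibility compatible with (C1) is

$$
V=A'^ij_i+M_{ij}\Lambda^iW^j+\mu\,c_zb+b\,Y^kW_k,\tag{5.4}
$$

where $Y^k$ is quadratic in $\Lambda$ and has grade at least $4+|k|$. A quadratic expression has grade at most six, so the last term cannot contain $\kappa$.

Now set $b=\partial b=0$ in (5.3). The term with $c_z$ gives $\mu=0$. The terms with $\Lambda j$ give $M_{ij}=\mathcal F'_{ij}$. Using the Bianchi identity for $\mathcal F'$, the terms with $\Lambda\Lambda W$ reduce to

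$$
-\tfrac12(D_k\mathcal F'_{ij})\Lambda^i\Lambda^jW^k+Y^kW_k=0.\tag{5.5}
$$

The coefficient of $\xi\xi\kappa$ gives $D_\alpha\mathcal F'_{mn}=0$. The supersymmetry algebra then forces $\mathcal F'_{mn}$ to be constant.

So the linearized curvature $\epsilon_{[m}\partial_{n]}\mathcal F_{pq}$ must be constant. This fails for a plane wave whose momentum is not parallel to $\epsilon$, which proves result *iii)*. In our completion the term that cannot be avoided is $b\,\mathcal J^{\bar h}\Phi_{\bar hk}W^k$ in (2.19). Condition (C3) allows it.

## 6. Supermembranes

Consider a κ-symmetric $p$-brane of [19] in flat superspace, for example the eleven-dimensional supermembrane. Its constraints are $d_\alpha$ and the reparametrization constraints $\mathsf H_\perp,\mathsf H_I$, with $I=1,\dots,p$. We use two standard facts about the static solution $x^0=\tau$, $x^I=\sigma^I$, $\theta=d=0$. On this solution, and to linear order in $\theta$ around it,

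$$
\{d_\alpha(\sigma),d_\beta(\sigma')\}=M_{\alpha\beta}\,\delta(\sigma-\sigma'),\qquad M\big(\dot\theta-\alpha^I\partial_I\theta\big)=0.\tag{6.1}
$$

Here $M$ is a constant symmetric matrix of half rank. The $\alpha^I$ obey a Clifford algebra, and each $M\alpha^I$ is symmetric. In particular, the $\alpha^I$ act on the quotient of the spinor space by $\ker M$.

We allow a wider class of completions than for the string. Assume only the following.

**(B1)** There are finitely many ghosts. The ghost $\lambda^\alpha$ has grade one and multiplies $d_\alpha$ in $Q$. Ghosts of grade zero may be included for the reparametrization constraints. All other ghosts have grade at least two, and those of grade two, called $\xi^a$, have ghost number one.

**(B2)** The charge $Q$ and the Hamiltonian $\mathsf H$ are local and translation invariant. They are polynomial in the ghosts and antighosts, and smooth in the matter fields near the static solution. Each of their terms either has non-negative grade or contains ghosts of total grade at least three.

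**(B3)** The ghost-free part of $\mathsf H$ is $\mathsf H_\perp+d_\alpha S^\alpha(x,P,\theta)$. Thus $d_\alpha$ is a Lagrange multiplier, as in [1] and [11].

The flat superstring satisfies these conditions. We shall prove that *for $p\ge2$ they are incompatible with $\{Q,Q\}=\{Q,\mathsf H\}=0$.* In this section $s=\{Q,\cdot\}$. After taking brackets, we always evaluate on the static solution with all antighosts set to zero.

Let $L(\partial)\theta$ be the linearization of $S$. The part of $\{Q,\mathsf H\}=0$ linear in $\lambda$ says that the flow preserves $d=0$ on the constraint surface. Its trajectories there solve the brane equations, with $S$ as the multiplier of $d$. Comparison with (6.1) gives $ML=M\alpha^I\partial_I$. Since $s$ commutes with time evolution, the variation of the equation for $\theta$ gives

$$
\dot\lambda=L(\partial)\lambda\tag{6.2}
$$

at first order in $\lambda$. So $\lambda$ obeys the massless Dirac equation modulo $\ker M$.

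Let $r^a$ be the part of $s\xi^a$ quadratic in $\lambda$. It is a bilinear in $\lambda$ and its derivatives, with constant coefficients. By (B2), $\dot\xi^a$ consists of three kinds of terms:

- a term $C^a{}_{a'}(\partial)\xi^{a'}$, with $C$ a matrix of differential operators;
- terms with ghosts of total grade at least three, whose variations contain no $\lambda\lambda$ term;
- terms with antighosts, which can contribute to the $\lambda\lambda$ part of $s\dot\xi^a$ only if the antighost has grade zero.

In the last case the variation of the antighost is a reparametrization constraint, which vanishes on the static solution. On the other hand, every term of $s\xi^a$ besides $r^a$ contains a ghost of grade at least two. The time derivative of such a term has no $\lambda\lambda$ part. Therefore

$$
\dot r^a=C^a{}_{a'}(\partial)\,r^{a'},\tag{6.3}
$$

where the time derivative is computed with (6.2).

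Now take the $\lambda\lambda$ part of $\{Q,Q\}=0$. The currents that multiply ghosts of grade zero and one vanish on the static solution. Those that multiply $\xi^a$ have constant values $j_a$. Hence

$$
\int d^p\sigma\,\big(\lambda M\lambda+2j_ar^a\big)=0.\tag{6.4}
$$

We show that (6.3) and (6.4) contradict each other. Substitute $\lambda=ue^{ik\cdot\sigma}+u'e^{ik'\cdot\sigma}$ and keep the cross term. Then $r^a$ becomes a bilinear form $r^a(k,k')$ in $u$ and $u'$, polynomial in the momenta. The operator $\partial_I$ acts on it as $i(k+k')_I$, and the time derivative acts through $L(k)\otimes1+1\otimes L(k')$.

By (6.3) and the Cayley-Hamilton theorem, every $r^a$ is annihilated by

$$
\Delta(\partial_\tau,k+k'),\qquad \Delta(z,\ell)=\det\big(z-C(i\ell)\big).\tag{6.5}
$$

The polynomial $\Delta$ is monic in $z$, so it is not zero. This is where the finiteness of the ghost system enters.

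Let $G_\pm(k)$ be the generalized eigenspaces of $L(k)$ with eigenvalues $\pm i|k|$. On $G_+(k)\otimes G_-(k')$, the time derivative has the single eigenvalue $i(|k|-|k'|)$. The map

$$
(k,k')\longmapsto\big(|k|-|k'|,\ k+k'\big)\tag{6.6}
$$

is a submersion wherever $k/|k|\ne-k'/|k'|$. For $p\ge2$ this is a dense open set. Hence $\Delta\big(i(|k|-|k'|),k+k'\big)$ is nonzero for a dense set of momenta. At such momenta (6.5) is invertible on $G_+(k)\otimes G_-(k')$, so every $r^a(k,k')$ vanishes on this space.

The multiplicities of the eigenvalues $\pm i|k|$ are locally constant on a dense open set, and there the spaces $G_\pm$ vary continuously. For generic $k$ we may therefore take the limit $k'\to-k$. Equation (6.4) then says that $M$ vanishes on $G_+(k)\otimes G_-(-k)$.

Modulo $\ker M$, however, both $G_+(k)$ and $G_-(-k)$ project onto the eigenspace of $\alpha\cdot k$ with eigenvalue $|k|$. This eigenspace is nonzero. Moreover $M$ is nondegenerate on it, because $M\alpha\cdot k$ is symmetric and $M$ is nondegenerate on the quotient. This contradiction proves result *iv)*.

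For the string, $|k|-|k'|=k+k'$ whenever $k>0>k'$. The map (6.6) is then degenerate on an open set, and the obstruction disappears. It is the chirality of the worldsheet fields that allows the Noether procedure to stop.

The last part of the proof used only (6.2), (6.3) and (6.4), so it applies equally to the pure spinor supermembrane of [11]. There, the $r^a$ are constraints imposed on $\lambda$. Suppose that finitely many quadratic constraints, regular at the static solution, made $\int\lambda^\alpha d_\alpha$ nilpotent. Suppose also that the time derivative of each were a linear combination of the constraints and their spatial derivatives. These two statements are (6.4) and (6.3), so no such set exists. The secondary constraints discussed in [11,13] do not close in this sense after any finite number of steps.
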